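\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Fourier bases on Sierpinski fractals]{An elementary analysis of orthogonality and of completeness on Sierpinski fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay and Jorgensen determined the integer scales at which the Sierpinski measures in dimensions $1$, $2$ and $3$ are spectral, and described spectra generated by the cycles of a dual iterated function system. We give a short self-contained proof of their theorem, with two of its formulas corrected. Completeness follows from one Hilbert space inequality, which applies whenever the Fourier transform has no zero on the dual attractor outside the cycles. For the Sierpinski measures this condition is checked from the sign of a sine or a cosine. Non-spectrality follows from a dimension count, which gives the sharp bound $d+1$. We use no transfer operator, no path measures and no classification of invariant sets.
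\end{abstract}

\maketitle \tableofcontents

\section{Introduction}\label{intro}

Some fractals carry Fourier series and others do not, and the difference is often arithmetic. A probability measure $\mu$ on $\br^d$ is {\it spectral}, with {\it spectrum} $\Lambda$, if the functions $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$. The notion goes back to Fuglede's work on domains \cite{Fug74}. Jorgensen and Pedersen \cite{JoPe98} found that the Cantor measure of scale $4$ is spectral, while that of scale $3$ is not.

Dutkay and Jorgensen \cite{DuJo07a} studied the Sierpinski measures, whose digits are the vertices of a simplex in $\br^d$ and whose scale is an integer $p\geq2$. Their Theorem 5.1 says that such a measure is spectral exactly when $2\mid p$ if $d=1$ or $3$, and exactly when $3\mid p$ if $d=2$. It gives explicit spectra in these cases, and bounds the size of orthogonal families in the others. Our purpose is to give a simple proof of this result, which is Theorem \ref{thsier} below. We also prove their two other main results, on finite orthogonal families and on cycles, as Theorems \ref{thfinite} and \ref{thcycles}. All three carry the same numbers as in \cite{DuJo07a}. Two of the spectra printed there are incomplete; Remark \ref{remcorr} explains the corrections.

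The main issue is completeness, which is settled by Theorem \ref{thbasis}: {\it the cycles generate a spectrum whenever the Fourier transform has no zero on the dual attractor except at cycle points}. Apart from the existence and uniqueness of attractors and invariant measures \cite{Hut81}, none of the work cited here is used in the proofs.

{\bf Earlier proofs of completeness.} The argument in \cite{DuJo07a} rests on the theory of transfer operators and path measures in \cite{DuJo06,DuJo07b}; see also \cite{LaWa02} for $d=1$. For $d=3$ it further needs the theorem of Cerveau, Conze and Raugi \cite{CCR96} on minimal invariant sets, followed by an analysis of invariant lines. The later treatment of cycle spectra by Dutkay and Lai \cite{DuLa17} also requires knowing that the minimal invariant sets are cycles.

A more elementary line begins with Strichartz \cite{Str98,Str00}, who obtained completeness from the absence of zeroes on the dual attractor. Dutkay, Haussermann and Lai \cite{DHL19} introduced the method of proving a lower frame bound on step functions. Its presentation in \cite[Proposition 2.2]{DLW16} is the closest precedent for Theorem \ref{thbasis}, and we take that method from there. Its hypothesis fails, however, as soon as there is a nonzero cycle, as happens for the Sierpinski tetrahedron $d=3$, $p=2$. The remedy in \cite{DHL19} is to construct frequencies inductively along a sparse sequence of scales. This proves that a spectrum exists, but does not identify the one in Theorem \ref{thsier}.

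We make two changes to the method. First, we keep one frequency for each cycle point above each word of digits, and add their contributions. The zeroes at cycle points then do no harm, and all cases are treated together. Second, we work on the space of digit sequences, so that no theorem on overlaps is needed. This coding is standard. It is used, for example, by Wang and Tang \cite{WaTa26}, who also prove completeness directly for the Sierpinski measure with $d=p=6$. On the line, a related criterion in terms of common zeroes of translates of the Fourier transform is given by An, Fu and Jiang \cite{AFJ26}.

\section{Affine systems and their digits}\label{affi}

This section fixes the notation and records the one identity on which the proofs depend.

Let $R$ be a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$, and put $S=R^T$. Let $B\subset\bz^d$ have $N\geq2$ elements. The maps $x\mapsto R^{-1}(x+b)$, $b\in B$, taken with equal weights, have a unique invariant probability measure $\mu_B$. Its support contains the orbit of the fixed point of one map under another map. This orbit is infinite, so $L^2(\mu_B)$ has infinite dimension.

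Give $\Omega=B^{\mathbb N}$ the uniform product measure, so that its coordinates $b_1,b_2,\dots$ are independent. Then $\mu_B$ is the distribution of $\xi=\sum_{k\geq1}R^{-k}b_k$. For each $n$,
\begin{equation}\label{eqsplit}
\xi=\xi_n+R^{-n}\xi_n',\qquad \xi_n=\sum_{k=1}^nR^{-k}b_k,\qquad \xi_n'=\sum_{k\geq1}R^{-k}b_{n+k},
\end{equation}
where $\xi_n'$ has distribution $\mu_B$ and is independent of $b_1,\dots,b_n$. Put
$$\hat\mu_B(x)=\int e_x\,d\mu_B,\qquad m_B(x)=\frac1N\sum_{b\in B}e^{2\pi ib\cdot x},\qquad W_B=|m_B|^2.$$
By (\ref{eqsplit}), $\hat\mu_B(x)=\hat\mu_B(S^{-n}x)\prod_{k=1}^nm_B(S^{-k}x)$. The first factor tends to $1$, so
\begin{equation}\label{eqzero}
\hat\mu_B(x)=0\quad\Longleftrightarrow\quad m_B(S^{-k}x)=0\mbox{ for some }k\geq1.
\end{equation}
Note that $\ip{e_\lambda}{e_{\lambda'}}=\hat\mu_B(\lambda-\lambda')$ and that $m_B$ is $\bz^d$-periodic.

\begin{definition}\label{defhada}
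Let $L\subset\bz^d$ have $N$ elements. Then $(R,B,L)$ is a {\it Hadamard triple} if $N^{-1/2}(e^{2\pi iR^{-1}b\cdot l})_{b\in B,l\in L}$ is unitary, or equivalently if
\begin{equation}\label{eqhada}
m_B(S^{-1}(l-l'))=0,\quad(l,l'\in L,\ l\neq l').
\end{equation}
The {\it dual system} consists of the maps $\tau_l(x)=S^{-1}(x+l)$, $l\in L$. Its attractor is the nonempty compact set $X_L$ with $X_L=\bigcup_l\tau_l(X_L)$. A {\it $W_B$-cycle} is a set $\{x_j\,|\,j\in\bz/r\bz\}$, $r\geq1$, on which $W_B=1$, and such that $x_{j+1}=\tau_{l_j}x_j$ for suitable $l_j\in L$. Each of its points is fixed by a composition of the maps $\tau_l$, and so lies in $X_L$.
\end{definition}

\section{Non-spectral measures}\label{non}

Here we bound orthogonal families by following the zeroes of $m_B$ under $S$. Parts (i) and (ii) below are \cite[Theorem 3.1]{DuJo07a}, and their proofs are condensed forms of the original counting arguments. Only part (iii) is needed for the Sierpinski measures.

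\begin{theorem}\label{thfinite}
Let $Z$ be the zero set of $m_B$ in $[0,1)^d$, and let $\mathcal O(Z)$ be its forward orbit under $x\mapsto Sx\bmod\bz^d$. Suppose that the functions $e_\lambda$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu_B)$.
\begin{enumerate}
\item[(i)] If $Z\subset Z'\subset[0,1)^d\setminus\{0\}$, with $Z'$ finite and $S(Z'+\bz^d)\subset Z'+\bz^d$, then $|\Lambda|\leq|Z'|+1$. This applies to $Z'=\mathcal O(Z)$ when that set is finite and omits $0$.
\item[(ii)] If $\mathcal O(Z)$ has distance $\delta>0$ from $\bz^d$, then $|\Lambda|\leq(\lfloor\sqrt d/\delta\rfloor+1)^d$.
\item[(iii)] If $SZ\subset Z+\bz^d$, then $|\Lambda|\leq N$.
\end{enumerate}
Under any of these hypotheses, $\mu_B$ is not spectral.
\end{theorem}

\begin{proof}
By (\ref{eqzero}), the nonzero differences $\lambda-\lambda'$ lie in $\mathcal O(Z)+\bz^d$.

(i) They lie in $Z'+\bz^d$, which is disjoint from $\bz^d$. So for fixed $\lambda_0\in\Lambda$, the map $\lambda\mapsto(\lambda-\lambda_0)\bmod\bz^d$ is an injection into $Z'\cup\{0\}$.

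(ii) Put $k=\lfloor\sqrt d/\delta\rfloor+1$ and cut $[0,1)^d$ into $k^d$ equal cubes. Each has diameter less than $\delta$, so it contains $\lambda\bmod\bz^d$ for at most one $\lambda\in\Lambda$.

(iii) The nonzero differences are zeroes of $m_B$. This says that the nonzero vectors $(e_\lambda(b))_{b\in B}$, $\lambda\in\Lambda$, are orthogonal in $\mathbb C^N$.

Finally, a finite family cannot span $L^2(\mu_B)$.
\end{proof}

\section{Duality}\label{dual}

In this section we locate the $W_B$-cycles and then build a basis from them. Throughout, $(R,B,L)$ is a Hadamard triple with $0\in B$. Let $\Gamma\subset\bz^d$ be the group generated by the vectors $R^kb$, $k\geq0$, $b\in B$. As in \cite{DuJo07a}, we assume that $\Gamma$ has rank $d$. Since $0\in B$, we have $W_B(x)=1$ exactly when $b\cdot x\in\bz$ for all $b\in B$. The dual lattice of $\Gamma$ is therefore
\begin{equation}\label{eqdual}
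\Gamma^\circ=\{x\,|\,\beta\cdot x\in\bz\mbox{ for all }\beta\in\Gamma\}=\{x\,|\,W_B(S^kx)=1\mbox{ for all }k\geq0\}.
\end{equation}

\begin{theorem}\label{thcycles}
The lattice $\Gamma^\circ$ contains $\bz^d$ and is $S$-invariant, and the elements of $L$ are distinct modulo $S\Gamma^\circ$. The union of the $W_B$-cycles is the finite set
$$C:=\Gamma^\circ\cap X_L.$$
\end{theorem}

\begin{proof}
The first two assertions follow from (\ref{eqdual}), and the third from (\ref{eqdual}) and (\ref{eqhada}). The third can be restated as follows:
\begin{equation}\label{eqone}
\mbox{for each $z\in\br^d$, at most one $l\in L$ has }\tau_lz\in\Gamma^\circ.
\end{equation}
If $x$ is on a $W_B$-cycle, then every $S^kx$ is congruent modulo $\bz^d$ to a point of the cycle, so $x\in C$. Conversely, write each $x\in C$ as $\tau_l(\sigma x)$, with $l\in L$ and $\sigma x\in X_L$. Then $\sigma x=Sx-l\in C$, and $\sigma$ is injective by (\ref{eqone}). Thus $\sigma$ permutes the finite set $C$, and its orbits are $W_B$-cycles.
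\end{proof}

Now suppose also that $0\in L$, so that $0\in C$. The frequencies generated by the cycles are
\begin{equation}\label{eqlambda}
\Lambda(S,L)=\bigcup_{n\geq1}\Lambda_n,\qquad \Lambda_n=L_n-S^nC,\qquad L_n=L+SL+\dots+S^{n-1}L.
\end{equation}
Each $c\in C$ has a successor $c'=\tau_lc\in C$ on its cycle, and then $-c=l-Sc'$. Hence $\Lambda_n\subset\Lambda_{n+1}$.

\begin{theorem}\label{thbasis}
If $\hat\mu_B$ has no zero in $X_L\setminus C$, then $\Lambda(S,L)$ is a spectrum for $\mu_B$.
\end{theorem}

\begin{proof}
The map $g\mapsto g(\xi)$ embeds $L^2(\mu_B)$ isometrically in $L^2(\Omega)$. So it suffices to show that the functions $e_\lambda(\xi)$, $\lambda\in\Lambda(S,L)$, form an orthonormal basis of $L^2(\Omega)$.

Let $V_n$ be the $N^n$-dimensional space of functions of $b_1,\dots,b_n$. For $a=\sum_{k<n}S^kl_k\in L_n$, put $\chi_a=e_a(\xi_n)\in V_n$. If the words defining $a$ and $a'$ first differ at index $k$, then
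$$\ip{\chi_a}{\chi_{a'}}=\prod_{j=1}^nm_B(S^{-j}(a-a'))=0,$$
because the factor $j=k+1$ is $m_B(S^{-1}(l_k-l_k'))$. Thus the $N^n$ functions $\chi_a$ form an orthonormal basis of $V_n$. For $c\in C$ the number $S^nc\cdot\xi_n=c\cdot R^n\xi_n$ is an integer, so (\ref{eqsplit}) gives
\begin{equation}\label{eqkey}
e_\lambda(\xi)=\chi_a\cdot e_{S^{-n}\lambda}(\xi_n'),\quad(\lambda=a-S^nc,\ a\in L_n,\ c\in C).
\end{equation}
In particular, $\lambda\in\Lambda_n$ determines $\chi_a$, and hence $a$ and $c$.

{\it Orthogonality.} Let $\lambda\neq\lambda'$ be in $\Lambda(S,L)$. For all large $n$ we may write $\lambda=a-S^nc$ and $\lambda'=a'-S^nc'$ in $\Lambda_n$. The nonzero vectors $S^{-n}(\lambda-\lambda')$ tend to $0$, so they eventually avoid the finite set $C-C$, and then $a\neq a'$. By (\ref{eqkey}) and independence, $\ip{e_\lambda}{e_{\lambda'}}$ has the factor $\ip{\chi_a}{\chi_{a'}}=0$.

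{\it Completeness.} The continuous function
$$h(y)=\sum_{c\in C}|\hat\mu_B(y-c)|^2$$
is positive on $X_L$: use the term $c=y$ if $y\in C$, and the term $c=0$ otherwise. Let $\delta>0$ be its minimum there. For $a\in L_n$ we have $S^{-n}a=\tau_{l_{n-1}}\cdots\tau_{l_0}0\in X_L$. Let $P$ be the orthogonal projection onto the closed span of the functions $e_\lambda(\xi)$, $\lambda\in\Lambda(S,L)$. For $f\in V_n$, (\ref{eqkey}) and independence give
$$\|Pf\|^2\geq\sum_{\lambda\in\Lambda_n}|\ip{e_\lambda(\xi)}{f}|^2=\sum_{a\in L_n}h(S^{-n}a)\,|\ip{\chi_a}{f}|^2\geq\delta\|f\|^2.$$
Since $\bigcup_nV_n$ is dense, $\|Pf\|^2\geq\delta\|f\|^2$ for all $f\in L^2(\Omega)$. So the projection $P$ has no kernel, and $P=I$.
\end{proof}

\section{Sierpinski fractals}\label{sier}

We now specialize to $R=pI_d$, with $p\geq2$ an integer, and $B=\{0,u_1,\dots,u_d\}$, where $u_1,\dots,u_d$ is the standard basis. Then $\Gamma^\circ=\bz^d$ and
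$$m_B(x)=\frac{1}{d+1}\left(1+e^{2\pi ix_1}+\dots+e^{2\pi ix_d}\right).$$
For $d\leq3$, define a prime $q$ and a set $E\subset\bz^d$ by the following table.
$$\begin{array}{c|c|l}
d&q&E\\ \hline
1&2&\{0,1\}\\
2&3&\{(0,0),(1,-1),(-1,1)\}\\
3&2&\{(0,0,0),(1,1,0),(0,1,1),(1,0,1)\}
\end{array}$$
Put $L=\frac{p(q-1)}{q}E$. These are the dual digit sets chosen in \cite{DuJo07a}.

\begin{theorem}\label{thsier}
Let $d\in\{1,2,3\}$. The measure $\mu_B$ is spectral if and only if $q$ divides $p$. More precisely:
\begin{enumerate}
\item[(i)] If $q\nmid p$, then the largest number of mutually orthogonal exponentials in $L^2(\mu_B)$ is $d+1$.
\item[(ii)] If $q\mid p$, then $(R,B,L)$ is a Hadamard triple. Write
$$\Lambda(c)=\Big\{-p^nc+\sum_{k=0}^{n-1}p^kl_k\,\Big|\,l_k\in L,\ n\geq1\Big\}.$$
\begin{itemize}
\item If $p>q$, then $\{0\}$ is the only $W_B$-cycle, and $\Lambda(0)$ is a spectrum.
\item If $p=q$, then the $W_B$-cycles are the singletons $\{c\}$, $c\in E$, and $\bigcup_{c\in E}\Lambda(c)$ is a spectrum. It equals $\bz$ for $d=1$, and $\bz(1,-1)$ for $d=2$.
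\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
For distinct $l,l'\in L$, the point $(l-l')/p$ is $\pm\frac12$ if $d=1$. It is $(t,-t)$ with $t\in\{\pm\frac23,\pm\frac43\}$ if $d=2$, and it has two coordinates $\pm\frac12$ and one coordinate $0$ if $d=3$. In each case it is a zero of $m_B$. By (\ref{eqzero}), $L$ gives $d+1$ orthogonal exponentials for every $p$. When $q\mid p$ we have $L\subset\bz^d$, so $(R,B,L)$ is a Hadamard triple.

(i) Let $m_B(x)=0$, and put $z_0=1$, $z_j=e^{2\pi ix_j}$. We use a familiar identity for numbers of modulus one: their elementary symmetric functions satisfy $s_d=s_{d+1}\overline{s_1}$. Here $s_1=0$, so $s_d=0$ too. For $d=1,2,3$ respectively, $\prod_{j=0}^d(t-z_j)$ therefore has the form
$$t^2+\alpha,\qquad t^3+\alpha,\qquad t^4+\beta t^2+\alpha.$$
This is a polynomial in $t^q$, so multiplication by $\omega=e^{2\pi i/q}$ permutes its roots, with their multiplicities. Hence $\sum z_j^p=\omega^p\sum z_j^p$. As $\omega^p\neq1$, we get $m_B(px)=0$, and Theorem \ref{thfinite}(iii) applies.

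(ii) The points of $X_L$ are the sums $\sum_{k\geq1}p^{-k}l_k$ with $l_k\in L$, so
$$X_L\subset\rho\conv E\subset\conv E,\qquad\rho=\frac{p(q-1)}{q(p-1)}\leq1.$$
Let $y\in X_L\setminus\bz^d$ and $k\geq1$. If $d=1$ or $3$, then $y\in[0,1]^d$. All coordinates of $p^{-k}y$ lie in $[0,\frac12]$, and at least one lies in $(0,\frac12)$. Hence
\begin{equation}\label{eqsine}
\operatorname{Im}m_B(p^{-k}y)=\frac1{d+1}\sum_{j=1}^d\sin(2\pi p^{-k}y_j)>0.
\end{equation}
If $d=2$, then $p^{-k}y=(t,-t)$ with $|t|<\frac13$, and
$$m_B(p^{-k}y)=\tfrac13(1+2\cos2\pi t)>0.$$
By (\ref{eqzero}), $\hat\mu_B(y)\neq0$. Theorem \ref{thbasis} shows that $\bigcup_{c\in C}\Lambda(c)$ is a spectrum, where $C=X_L\cap\bz^d$.

It remains to list $C$. If $p>q$, then $\rho<1$, so $X_L\subset(-1,1)^d$ and $C=\{0\}$. If $p=q$, then $L=(p-1)E$, and each $c\in E$ is fixed by $\tau_{(p-1)c}$. Since $\conv E$ has no integer points besides those of $E$, we get $C=E$. By Theorem \ref{thcycles} and (\ref{eqone}), the $W_B$-cycles are the stated singletons. Finally, for $d=1$, $p=2$, the set $\Lambda_n$ in (\ref{eqlambda}) is $\{-2^n,\dots,2^n-1\}$. For $d=2$, $p=3$, it consists of the points $j(1,-1)$ with $j$ even and $|j|<3^n$, or $j$ odd and $|j|<2\cdot3^n$.
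\end{proof}

\begin{remark}\label{remcorr}
Theorem \ref{thsier} differs in three places from the statement in the arXiv text of \cite{DuJo07a}.

(a) For $d=3$ and odd $p$, the bound given there is $256$. The sharp value $4$ is due to Li \cite{Li12}.

(b) For $d=2$, $p=3$, only the cycle $\{0\}$ and the set $\Lambda(0)=2\bz(1,-1)$ are listed. In this case $\rho=1$, and there are two more cycles. The listed set is a proper subset of the spectrum $\bz(1,-1)$, so it is incomplete.

(c) For $d=3$, $p=2$, the listed sets are $\Lambda(0)$ and $-\Lambda(c)$, $c\in E\setminus\{0\}$. This sign has to be changed. Indeed, let $v=(1,1,0)$. Both $v$ and $-v$ belong to the spectrum in Theorem \ref{thsier}. Points of $\Lambda(0)$ have no negative coordinate, while every point of $\Lambda(c)$, $c\neq0$, has one. So $e_{-v}\perp e_\lambda$ for $\lambda\in\Lambda(0)$, and $e_v\perp e_\lambda$ for $\lambda\in\Lambda(c)$, $c\neq0$. Conjugating the second relation shows that $e_{-v}$ is orthogonal to the whole listed family.
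\end{remark}

The positivity argument is not limited to $d\leq3$. Part (ii) of the next statement is \cite[Theorem 5.6]{DuJo07a}.

\begin{corollary}\label{corall}
Let $d\geq1$, $R=pI_d$ and $B=\{0,u_1,\dots,u_d\}$.
\begin{enumerate}
\item[(i)] If $(R,B,L)$ is any Hadamard triple with $0\in L\subset\{0,\dots,p-1\}^d$, then $\Lambda(S,L)$ is a spectrum for $\mu_B$.
\item[(ii)] Let $p=r(d+1)$ with $r$ a positive integer, $v=(1,2,\dots,d)$, and $L=\{0,rv,\dots,drv\}$. Then $\mu_B$ has the spectrum $\bz v$ if $r=1$, and the spectrum $\bigcup_nL_n$ if $r>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here $X_L\subset[0,1]^d$, so (\ref{eqsine}) holds for $y\in X_L\setminus\bz^d$, and Theorem \ref{thbasis} applies.

(ii) The geometric sum $m_B(tv)=\frac1{d+1}\sum_{j=0}^de^{2\pi ijt}$ vanishes exactly for $t\in\frac1{d+1}\bz\setminus\bz$. This gives (\ref{eqhada}), and shows that $\hat\mu_B(tv)\neq0$ for $0\leq t<1$. The points of $X_L$ have the form $tv$ with $0\leq t\leq rd/(p-1)\leq1$, so Theorem \ref{thbasis} applies. If $r>1$, then $rd<p-1$ and $C=\{0\}$. If $r=1$, then $C=\{0,v\}$ and $\Lambda_n=\{-p^n,\dots,p^n-1\}v$.
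\end{proof}

\section{Concluding remarks}

For $d=3$ the zero set of $m_B$ contains lines, and this is what led to the study of invariant subspaces in \cite{DuJo07a}. In the proof above the shape of the zero set is never needed. By (\ref{eqsine}), $\hat\mu_B$ can vanish on the unit cube only at its vertices, and a vertex lying in $X_L$ is a cycle point, which contributes its own term to $h$.

The real use of $d\leq3$ is in the converse direction. A vanishing sum of at most four unit complex numbers has a rotational symmetry, whereas a vanishing sum of five need not have one. For $d\geq4$, Corollary \ref{corall} therefore supplies spectra, but not a classification.

\end{document}
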